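\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Om}{\Omega_n}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ent}{\mathsf{h}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[1]{\langle#1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{Exact reconstruction, sparse absorption and asymptotic counting in discrete tomography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Discrete tomography asks for a set of lattice points with a prescribed number of points on each line in $k$ given directions. For $k\ge3$ it is NP-complete to decide whether such a set exists. We show that the difficulty is confined to a thin layer at the boundary of the linear programming relaxation. Suppose that line sums in a planar zonotope of width $n$ are realised by some integer weighting, and also by some real weighting with values in $[C/n,1-C/n]$. We prove that they are realised by a set, which can be found in polynomial time. The slack $C/n$ is optimal up to the constant, and with slack $n^{-1-\eta}$ the problem is NP-complete. In every higher dimension the same principle holds with an extra polylogarithmic factor. Consequently, exact reconstruction takes polynomial time for any image in which a polylogarithmic number of pixels per line have been flipped at random. The proof also counts solutions, with an error term of optimal order in the plane. In the planar setting studied by Keevash and Lim we determine the number of solutions up to a factor $1+o(1)$.
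\end{abstract}

\section{Introduction}

Suppose we are told how many points of an unknown subset of a grid lie on each line in a few given directions. Does such a set exist? Can we find one? How many are there? For the rows and columns of a matrix the answers are classical. A solution exists precisely when the linear programming relaxation is feasible, and it can be found greedily \cite{Ryser}. The number of solutions is governed by the maximum entropy of a fractional solution \cite{Barvinok,BH13}. Even the rapid mixing of the natural sampling algorithm has now been established \cite{FQW}.

A third direction changes the picture. Existence becomes NP-complete, both in the plane \cite{GGP} and for three-dimensional arrays \cite{IJ}, and three-way transportation polytopes can encode all rational polytopes \cite{DO}. Two relaxations remain tractable. If we allow arbitrary integer weights then the problem is one of linear algebra \cite{HT01,CPT}. If we allow on each line an error as large as the number of directions then any fractional solution can be rounded to a set \cite{BF,HT13}. Our main result is that the integer and fractional relaxations together decide the exact problem, unless the data lie extremely close to the boundary of the fractional region.

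We use the setting of Keevash and Lim \cite{KL}, but in any dimension $d\ge2$. Fix pairwise non-parallel primitive vectors $v_1,\dots,v_k\in\ZZ^d$ spanning $\RR^d$ and positive integers $c_1,\dots,c_k$. Put
\[
Z=\sum_{i=1}^k[-c_i,c_i]v_i,\qquad \Om=nZ\cap\ZZ^d .
\]
We call the points of $\Om$ \emph{cells}. A \emph{line} is a coset of some $\ZZ v_i$, and $Ax$ is the vector of line sums of $x\in\RR^{\Om}$. Let $\Lambda=A\ZZ^{\Om}$, and let $N(b)$ be the number of \emph{solutions} $x\in\{0,1\}^{\Om}$ of $Ax=b$. A \emph{fractional solution} is any $p\in[0,1]^{\Om}$ with $Ap=b$. It has \emph{slack} $\eps$ if all its entries lie in $[\eps,1-\eps]$. Its entropy is $H(p)=\sum_u\ent(p_u)$, where $\ent(t)=-t\log t-(1-t)\log(1-t)$. Logarithms are natural, and constants may depend on $d$, the $v_i$ and the $c_i$.

\begin{thm}\label{thm:main}
There is $C>0$ such that the following holds for all $n\ge2$. Put
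\[
\eps=\frac Cn\ \text{ if } d=2,\qquad \eps=\frac{C(\log n)^{2k-2}}{n}\ \text{ if } d\ge3 .
\]
Suppose that $b\in\Lambda$ has a fractional solution $p$ with slack $\eps$. Then $b$ has a solution, one can be found in expected polynomial time, and
\[
\log N(b)\ge H(p)-O(\eps n^d\log n).
\]
\end{thm}

Both hypotheses can be tested in polynomial time. When $v_1,\dots,v_k$ are the coordinate vectors, the theorem concerns binary $k$-way tables with all line sums prescribed.

Theorem \ref{thm:main} has a simple geometric meaning. If $b+t(b-A\frac12)=Ap'$ with $p'\in[0,1]^{\Om}$, then $(p'+t/2)/(1+t)$ is a fractional solution for $b$. Taking $t=4\eps$, we see that every $b\in\Lambda$ in the polytope $A[0,1]^{\Om}$ with $N(b)=0$ lies within $\ell^\infty$-distance $O(\eps n)$ of its relative boundary. In the plane this distance is bounded, while the line sums themselves can be of order $n$.

\subsection{Hard and easy instances}

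A slack of $C/n$ asks only for a bounded amount of freedom on each line. In the plane this cannot be improved, and the complexity of the problem changes at this scale.

\begin{thm}\label{thm:hard}
Suppose $d=2$ and $k\ge3$.
\begin{enumerate}[label=(\roman*)]
\item There is $c>0$ such that, for all large $n$, some $b\in\Lambda$ with $N(b)=0$ has a fractional solution with slack $c/n$.
\item For every $\eta>0$, deciding whether $N(b)>0$ is NP-complete for $b\in\Lambda$ having a fractional solution with slack $n^{-1-\eta}$.
\end{enumerate}
\end{thm}

The hard instances are fragile: a very small perturbation, in the sense of smoothed analysis \cite{ST}, makes any instance easy.

\begin{cor}\label{cor:noise}
Let $x^*\in\{0,1\}^{\Om}$ be arbitrary, and obtain $x$ by flipping each entry independently with probability $\eta$. Suppose $C'\max(\eps,n^{-1}\log n)\le\eta\le1/2$, where $C'$ is a large constant. Then with probability $1-e^{-\Omega(\eta n)}$ the algorithm of Theorem \ref{thm:main}, given only $Ax$, finds a set with exactly these line sums.
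\end{cor}

\subsection{Counting}

Let $p$ now be the fractional solution of maximum entropy, so that $\log N(b)\le H(p)$ by subadditivity. Keevash and Lim \cite[Theorem 1.1]{KL} proved for $d=2$ that $\log N(b)=H(p)+o(n^{1.51})$, provided that a solution exists and $p$ has constant slack. Theorem \ref{thm:main} replaces the existence assumption by $b\in\Lambda$, lowers the slack to $C/n$, and improves the error to $O(n\log n)$.

Under their hypothesis we can in fact give an asymptotic formula. Let $W\subseteq\RR^{\Om}$ be the row space of $A$, let $r=\dim W$, and let the rows of $Y$ be a basis of the lattice $W\cap\ZZ^{\Om}$. Write
\[
q_u=p_u(1-p_u),\qquad \kappa_u=q_u(1-2p_u),\qquad \lambda_u=q_u(1-6q_u),
\]
and put $\Sigma=Y\operatorname{diag}(q)Y^T$ and $G=Y^T\Sigma^{-1}Y$.

\begin{thm}\label{thm:formula}
Let $d=2$ and fix $c>0$. Suppose $b\in\Lambda$ and the fractional solution $p$ of maximum entropy has slack $c$. Then
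\[
N(b)=\big(1+O(n^{-1/3})\big)\frac{e^{H(p)+E}}{\sqrt{(2\pi)^r\det\Sigma}},
\]
where
\[
E=\frac18\sum_u\lambda_uG_{uu}^2-\frac1{24}\sum_{u,w}\kappa_u\kappa_wG_{uw}\big(3G_{uu}G_{ww}+2G_{uw}^2\big)=O(1).
\]
In particular, $\log N(b)=H(p)-\frac r2\log n+O(n)$.
\end{thm}

Since $r=\Theta(n)$, the planar error term in Theorem \ref{thm:main} has the right order. The shape of the formula is due to Barvinok and Hartigan \cite{BH10,BH13}, who established it for rows and columns. Their general Gaussian approximation, like the existence theorem of Kuperberg, Lovett and Peled \cite{KLP}, needs many more variables per constraint than are available here.

\subsection{Motivation for the absorbers}

Rounding a fractional solution leaves a bounded error on each line, and our task is to remove it. The strategy of \cite{KL} is to correct one direction at a time, by writing the error as a short sum of basic switches. These switches are chosen after the error is known, so they must be found inside a dense random configuration. With slack of order $1/n$ there may be no switches to find. We therefore prepare in advance a structure that can absorb every possible error, as in refined absorption for designs \cite{DP}.

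Our first absorber works in every dimension. We construct a \emph{skeleton} with polylogarithmically many cells on each line, such that any cell has the same line sums as a short integer combination of skeleton cells. The construction follows the direction-by-direction scheme of \cite{KL}, but uses only switches whose sides are powers of two. We then round twice: once to make the error small when expressed on the skeleton, and once to make this expression integral.

To remove the logarithms in the plane we use iterative absorption, as in \cite{GKLO,BK}. We round the cells in stages, satisfying the lines at the edge of a shrinking window exactly. The errors on the other lines are corrected fractionally in the next window, at a cost of $O(1/m)$ per cell when the window has size $m$. If the windows were concentric then the central lines would pay this cost at $\log n$ scales. We instead let them drift towards a point that lies on none of their lines, once the first few are discarded. Then each line meets only boundedly many windows.

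We do not use the polynomial decomposition theorem of \cite{KL}, and we do not reprove it. Our results also leave open whether slack $C/n$ suffices for $d\ge3$. They do not cover queens-type problems with a single point on each line, which need further hypotheses in view of Theorem \ref{thm:hard}.

\subsection{Organisation of the paper}

Section \ref{sec:tools} collects our tools, including a rounding lemma that keeps track of entropy. In Section \ref{sec:skeleton} we construct the skeleton, and deduce Theorem \ref{thm:main} for $d\ge3$ and Corollary \ref{cor:noise}. Section \ref{sec:plane} proves the planar case of Theorem \ref{thm:main}, followed by Theorem \ref{thm:hard}. Theorem \ref{thm:formula} is proved in Section \ref{sec:count}. Throughout we assume that $n$ is large, as otherwise the statements are vacuous or trivial.

\subsection*{Statement on AI use}
The proofs and the text of this paper were produced by an AI system.

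\section{Gadgets and rounding}\label{sec:tools}

Each line meeting $\Om$ has $\Theta(n)$ cells, so there are $\Theta(n^{d-1})$ such lines. The \emph{degree} of a set of cells, or of a non-negative function, is its largest line sum. We will often use the following consequence of the inequality $|\ent(s)-\ent(t)|\le\ent(|s-t|)$ and concavity:
\begin{equation}\label{eq:entropy}
\text{if }\tau\in[0,1]^{\Om}\text{ has mean } O(\eps)\text{ then }\sum_u\ent(\tau_u)=O(\eps n^d\log n).
\end{equation}

\subsection{Polynomials}

Following \cite{HT01}, we identify finitely supported functions on $\ZZ^d$ with Laurent polynomials, writing $X^u$ for the indicator of $u$. We write $x\equiv x'$ if $x$ and $x'$ have the same line sums. The sums of $x$ in direction $v_i$ vanish if and only if $1-X^{v_i}$ divides $x$. These polynomials are distinct primes, so $x\equiv0$ if and only if $x$ is divisible by
\[
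f=\prod_{i=1}^k(1-X^{v_i}).
\]

\begin{lem}\label{lem:poly}
Let $\xi\in\RR^{\Om}$.
\begin{enumerate}[label=(\roman*)]
\item If $\xi\equiv0$ then $\xi$ is a linear combination of translates $X^uf$ supported in $\Om$.
\item If $A\xi\in\Lambda$ then there is an integer vector $\gamma\equiv\xi$, supported in the convex hull of $\supp\xi$, with $\norm{\gamma-\xi}_\infty\le2^k$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), write $\xi=fz$. The Newton polytope of $\xi$ is the sum of those of $f$ and $z$, so $X^uf$ is supported in $nZ$ for each $u\in\supp z$.

For (ii), take an integer vector $x\equiv\xi$ and write $x-\xi=fz$. Let $z'$ be obtained by taking fractional parts of the coefficients of $z$. Then $\gamma=\xi+fz'$ is an integer vector, $\gamma\equiv\xi$ and $\norm{\gamma-\xi}_\infty\le2^k$. Suppose $z'\ne0$, and order $\ZZ^d$ by any linear functional that is injective on it. The leading coefficient of $f$ is $\pm1$, so that of $fz'$ is not an integer. Hence the leading point of $fz'$ lies in $\supp\xi$. As such functionals are dense, $\supp(fz')$ lies in the convex hull of $\supp\xi$.
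\end{proof}

\subsection{Gadgets}

For $t\in\ZZ^k$ and $S\subseteq[k]$ write $t_S=\sum_{i\in S}t_iv_i$. If the $2^k$ points $u+t_S$ are distinct cells, we call
\[
g=X^u-X^u\prod_{i=1}^k(1-X^{t_iv_i})
\]
a \emph{gadget at $u$}. It has $2^k-1$ nonzero entries, all $\pm1$, and $g\equiv X^u$. A configuration has $g$ \emph{on} if its ones in $\supp g$ are exactly the positive entries of $g$, and \emph{off} if they are exactly the negative entries. A \emph{bank of size $K$ at $u$} consists of $2K$ gadgets at $u$ with disjoint supports, half of them on and half off. By switching these gadgets we can add $jAX^u$ to the line sums, for any integer $j$ with $|j|\le K$.

\begin{lem}\label{lem:gadget}
For each cell $u$ there is a random gadget $g_u$ at $u$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item If $B\subseteq\Om$ has degree at most $D$ then $\supp g_u$ meets $B$ with probability $O(D/n)$.
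\item If $\xi\ge0$ has degree at most $D$ then $\sum_u\xi_u\PP(w\in\supp g_u)=O(D/n)$ for each cell $w$.
\end{enumerate}
Furthermore, every $\theta\in W$ satisfies $\theta_u^2=O(\norm\theta_2^2/n)$.
\end{lem}

\begin{proof}
Write $u=\sum_is_iv_i$ with $|s_i|\le c_in$. Choose the $t_i$ independently, with $|t_i|$ uniform in $[n]$ and $s_it_i\le0$, the sign of $t_i$ being fixed. Then every $u+t_S$ is a cell. Two of these points coincide with probability $O(1/n)$, and we condition on this not happening. Each $t\in[-n,n]^k$ now has probability $O(n^{-k})$.

Fix a non-empty $S$, some $i\in S$, and all $t_j$ with $j\ne i$. As $t_i$ varies, each of $u+t_S$ and $w-t_S$ runs through distinct points of one line. This gives (i) and (ii). Finally, if $\theta\in W$ then $\theta_u=\ip{\theta,g_u}$, so $\theta_u^2\le2^k\,\EE\sum_{w\in\supp g_u}\theta_w^2$, and we apply (i) with $D=1$.
\end{proof}

\subsection{Rounding with entropy}

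The existence part of the next lemma is the Beck--Fiala argument \cite{BF}, with exact constraints added as in \cite{KLS}. For the counting part we use random logistic weights, an idea of Barvinok and Samorodnitsky \cite{BS}.

\begin{lem}\label{lem:round}
Let $T$ be a real matrix with $N\ge1$ columns, each of $\ell^1$-norm at most $\tau$, and let $p\in[0,1]^N$. Suppose we are given disjoint blocks of coordinates, on each of which $p$ has an integer sum. Let $s$ be the total number of rows and blocks. Then there are at least $\exp(H(p)-O(s\log2N))$ vectors $x\in\{0,1\}^N$ that have the same block sums as $p$ and satisfy $\norm{T(x-p)}_\infty\le2\tau$. One of them can be found in polynomial time.
\end{lem}

\begin{proof}
Let $\mathcal P$ be the set of $x\in[0,1]^N$ with $Tx=Tp$ and the same block sums as $p$. We first show how to round any point of $\mathcal P$ without changing its integer coordinates.

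Suppose that $F>0$ coordinates are currently fractional. Call a row \emph{active} if its $\ell^1$-norm on these coordinates exceeds $2\tau$. There are fewer than $F/2$ active rows. A block with a fractional coordinate has at least two, so there are at most $F/2$ such blocks. We can therefore move the fractional coordinates, preserving all active rows and block sums, until one of them becomes an integer. We repeat until none is left. A row changes only after it becomes inactive, so it changes by at most $2\tau$.

For the count, let $W'$ be the span of the rows and the indicators of the blocks, and let $\rho=\dim W'\le s$. We may assume $\rho\ge1$. A \emph{basis} is a set $B$ of $\rho$ coordinates that determine the elements of $W'$. Call $(B,x)$ a \emph{basic pair} if $B$ is a basis and $x\in\mathcal P$ has integer entries outside $B$. Such a pair is determined by $B$ and these entries. So each output of the rounding arises from at most $N^\rho$ basic pairs.

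Let $y_1,\dots,y_N$ be independent with density $e^y/(1+e^y)^2$. With probability at least $1/2$ we have $\norm y_\infty\le\log4N$. Maximise $\ip{y,x}$ over $\mathcal P$. By linear programming duality there are a basic pair $(B,x)$ and $\theta\in W'$ such that
\begin{itemize}
\item $y_u=-\theta_u$ for $u\in B$, and
\item for $u\notin B$ we have $y_u\ge-\theta_u$ if $x_u=1$, and $y_u\le-\theta_u$ if $x_u=0$.
\end{itemize}
Now fix $(B,x)$. The first condition determines $\theta$ from $(y_u)_{u\in B}$. Given these values, the second condition has probability $\prod_{u\notin B}e^{\theta_ux_u}/(1+e^{\theta_u})$. For $u\in B$, the density at $-\theta_u$ is at most $e^{\theta_ux_u}/(1+e^{\theta_u})$, since $0\le x_u\le1$. Also $\ip{\theta,x}=\ip{\theta,p}$, so
\[
\prod_{u=1}^N\frac{e^{\theta_ux_u}}{1+e^{\theta_u}}=\prod_{u=1}^N\frac{e^{\theta_up_u}}{1+e^{\theta_u}}\le e^{-H(p)}.
\]
Integrating over $(y_u)_{u\in B}$, the probability that $\norm y_\infty\le\log4N$ and both conditions hold is at most $(2\log4N)^\rho e^{-H(p)}$. Thus there are at least $\frac12e^{H(p)}(2\log4N)^{-\rho}$ basic pairs, and the lemma follows.
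\end{proof}

\section{A sparse absorber in every dimension}\label{sec:skeleton}

In this section we prove Theorem \ref{thm:main} with slack $C(\log n)^{2k-2}/n$. The argument is valid for all $d\ge2$. Write $L=(\log n)^{k-1}$.

\subsection{The skeleton}

\begin{lem}\label{lem:skeleton}
There are a set $R\subseteq\Om$ of degree $O(L)$ and a linear map $T:\RR^{\Om}\to\RR^R$ such that, for every cell $u$, the vector $TX^u$ is integral, has $\ell^1$-norm $O(L)$, and satisfies $TX^u\equiv X^u$.
\end{lem}

\begin{proof}
An \emph{$i$-cube} is given by $u\in\ZZ^d$ and positive integers $t_1,\dots,t_i$ with $u+\sum_{j\le i}[0,t_j]v_j\subseteq nZ$. Its polynomial is $X^u\prod_{j\le i}(1-X^{t_jv_j})$, and its \emph{corners} are the cells $u+t_S$ with $S\subseteq[i]$. It is \emph{dyadic} if each $t_j$ is a power of two that is at most $n$.

For $0\le i<k$, put two dyadic $i$-cubes in the same class if they differ by a translation along $v_{i+1}$. Each class has at least $n$ members. Indeed, $nZ=Z'+\sum_{j\le i}[0,t_j]v_j$ for a zonotope $Z'$ that has $[-n,n]v_{i+1}$ as a summand. By cancellation of convex bodies, the admissible positions $u$ are the lattice points of $Z'$.

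Choose a uniformly random representative from each class, independently, and let $R$ consist of all their corners. Each cell is a corner of $O(L)$ dyadic cubes of dimension less than $k$, and each of these is chosen with probability at most $1/n$. So each line receives $O(L)$ corners in expectation. As $L\ge\log n$, the Chernoff bound shows that $R$ has degree $O(L)$ with high probability.

We claim that each dyadic $i$-cube is equivalent to a signed sum of $O((\log n)^{k-1-i})$ representatives, and argue by downward induction on $i$. A dyadic $i$-cube is either its own representative or differs from it by plus or minus an $(i+1)$-cube. The latter lies in $nZ$ by convexity, and its last side is $O(n)$. If $i=k-1$ then this cube is equivalent to $0$. Otherwise, by the identity $1-X^{(a+a')v}=(1-X^{av})+X^{av}(1-X^{a'v})$, it is a sum of $O(\log n)$ dyadic $(i+1)$-cubes. This proves the claim, and the case $i=0$ defines $TX^u$.
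\end{proof}

\subsection{Absorption}

\begin{proof}[Proof of Theorem \ref{thm:main} for $d\ge3$]
Take $R$ and $T$ from Lemma \ref{lem:skeleton}. Let $\tau=O(L)$ be an integer bounding the $\ell^1$-norms of the columns of $T$, and put $K=2^{k+2}\tau$.

We first place a bank of size $K$ at every cell of $R$, so that all supports are disjoint and their union $B$ has degree $O(L^2)$. We choose the gadgets one at a time, each distributed as $g_u$ conditioned to avoid the earlier supports. We stop if the degree of their union exceeds $C_0L^2$, where $C_0$ is a large constant. Until then, by Lemma \ref{lem:gadget}(i), the conditioning at most doubles probabilities. By Lemma \ref{lem:gadget}(ii), the conditional expectations of the numbers of cells placed on a given line then sum to $O(KL)=O(L^2)$, with a constant independent of $C_0$. Each step places at most $2^k$ cells. By the Chernoff bound for adapted sequences, with high probability we never stop. Let $x^0\in\{0,1\}^B$ be the initial state of the banks.

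Next we adjust $p$ to make room for $x^0$. Put
\[
h=\sum_{u\in B}(p_u-x^0_u)\,\EE[g_u\mid\supp g_u\cap B=\emptyset].
\]
Then $h$ vanishes on $B$, and $\norm h_\infty=O(L^2/n)\le\eps$ by Lemma \ref{lem:gadget}, if $C$ is large. So $p'=(p+h)1_{\Om\setminus B}$ has entries in $[0,1]$, and $x^0+p'\equiv p$.

Apply Lemma \ref{lem:round} to $p'$ and $T$ on the coordinates outside $B$, with no blocks. We obtain $x\in\{0,1\}^{\Om\setminus B}$ such that $\xi=p'-x$ satisfies $\norm{T\xi}_\infty\le2\tau$. Since $A\xi=b-A(x^0+x)\in\Lambda$, there is $x'\in\ZZ^{\Om}$ with $x'\equiv\xi$. By Lemma \ref{lem:poly}(i), $x'-\xi=\sum_uz_uX^uf$ for some real $z_u$, where each term is supported in $\Om$.

The vectors $T(X^uf)$ have $\ell^1$-norm at most $2^k\tau$. Applying Lemma \ref{lem:round} to the fractional parts of the $z_u$, with these vectors as columns, we find integers $z'_u$ with
\[
\Big\lVert\sum_u(z_u-z'_u)T(X^uf)\Big\rVert_\infty\le2^{k+1}\tau .
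\]
Now consider
\[
\gamma=T\Big(x'-\sum_uz'_uX^uf\Big)=T\xi+\sum_u(z_u-z'_u)T(X^uf).
\]
The first expression shows that $\gamma\in\ZZ^R$ and $\gamma\equiv\xi$. The second shows that $\norm\gamma_\infty\le K$. So we can switch the banks to add $A\gamma$ to the line sums of $x^0+x$, and this gives a solution.

Different choices of $x$ give different solutions. By Lemma \ref{lem:round} there are at least $\exp(H(p')-O(|R|\log n))$ choices. We have $|R|,|B|=O(\eps n^d)$, and $H(p')\ge H(p)-O(\eps n^d\log n)$ by \eqref{eq:entropy}. This proves the lower bound.

For the algorithm, we find $p$ by linear programming and $x'$ by integer linear algebra. The two random constructions can be checked, and repeated if they fail. All other steps are deterministic and take polynomial time.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:noise}, given Theorem \ref{thm:main}]
Let $\Pi$ be the orthogonal projection onto $W$. By the last part of Lemma \ref{lem:gadget}, $\sum_w\Pi_{uw}^2=\Pi_{uu}=O(1/n)$, and hence $|\Pi_{uw}|=O(1/n)$. The vector $p=\EE x+\Pi(x-\EE x)$ satisfies $Ap=Ax$, and $\EE x$ has slack $\eta$. Each entry of $\Pi(x-\EE x)$ is a sum of independent centred terms of size $O(1/n)$, with total variance $O(\eta/n)$. By Bernstein's inequality and a union bound, $p$ has slack $\eta/2\ge\eps$ with probability $1-e^{-\Omega(\eta n)}$.
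\end{proof}

\section{Optimal slack in the plane}\label{sec:plane}

In this section $d=2$. Let $\phi_i(u)=\det(v_i,u)$. The lines in direction $v_i$ are the level sets of $\phi_i$ in $\ZZ^2$, and $Z=\bigcap_i\{|\phi_i|\le w_i\}$ for some positive integers $w_i$. Given a centre $z\in\RR^2$, the \emph{height} of the line $\{\phi_i=t\}$ is $|t-\phi_i(z)|/w_i$. The midpoint of a side of $Z$ lies on no other side, so we can fix $0<\delta<1/4$ with the following property.
\begin{itemize}
\item[$(*)$] For large $t$, every line of height $t$ has $\Omega(t)$ points whose other $k-1$ lines all have height at most $(1-2\delta)t$.
\end{itemize}
A \emph{window} with centre $z$ and \emph{scale} $m$ is a polygon $P=\bigcap_i\{\phi_i\in I_i\}$, where the $I_i$ are intervals with
\[
\phi_i(z+(1-\delta)mZ)\subseteq I_i\subseteq\phi_i(z+mZ).
\]
Scales are always at least a large constant. We identify $P$ with its lattice points, and write $\cL(P)$ for the set of lines $\{\phi_i=t\}$ with $i\in[k]$ and $t\in I_i\cap\ZZ$.

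\subsection{Stability of relations}

Given a real function $\theta$ on lines, write $\theta(u)=\sum_{\ell\ni u}\theta_\ell$, and let $\theta_i(t)$ be its value on $\{\phi_i=t\}$. Put $Q=\prod_{i<j}|\det(v_i,v_j)|$. A \emph{quasi-polynomial} will mean a function on $\ZZ$ that is a polynomial of degree at most $k-2$ on each residue class modulo $Q$. A \emph{relation} is a function $\pi$ on lines such that each $\pi_i$ is a quasi-polynomial and $\pi(u)=0$ for all $u\in\ZZ^2$. Thus $\ip{\pi,Ax}=0$ for every finitely supported $x$.

The next lemma is a discrete $\ell^1$ analogue of the closed range theorem for sums of plane waves \cite{PSS}. Its first step is an inequality of Whitney type \cite{Whitney}.

\begin{lem}\label{lem:stable}
For any window $P$ of scale $m$ and any $\theta$, there is a relation $\pi$ with
\[
\sum_{\ell\in\cL(P)}|\theta_\ell-\pi_\ell|=O(E),\qquad\text{where } E=\frac1m\sum_{u\in P}|\theta(u)|.
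\]
\end{lem}

\begin{proof}
We first approximate each $\theta_i$ by a quasi-polynomial near the centre $z$. Put $s=k-1$ and $\Delta_ag(t)=g(t+a)-g(t)$. Let $a_1,\dots,a_s$ be multiples of $Q$ between $0$ and $\beta m$, where $\beta>0$ is a small constant. We can difference the function $u\mapsto\theta(u)$ once in each direction $v_j$ with $j\ne i$, using steps on which $\phi_i$ takes the values $a_1,\dots,a_s$. This kills each $\theta_j$ with $j\ne i$ and leaves $(\Delta_{a_1}\cdots\Delta_{a_s}\theta_i)(\phi_i(u))$. For $u\in z+\frac m2Z$, all the points involved lie in $P$. Each line of height at most $m/4$ has $\Omega(m)$ such points $u$. Therefore
\begin{equation}\label{eq:differences}
\Delta_{a_1}\cdots\Delta_{a_s}\theta_i\ \text{ has $\ell^1$-norm $O(E)$ on the lines of height at most } m/4 .
\end{equation}

Let $U$ be the average of the shifts by $0,Q,\dots,(a-1)Q$, where $a=\Theta(m)$ and $s^2aQ\le\min(\beta m,m/20)$. Then $(1-U^s)^s\theta_i$ is, up to sign, an average of the functions in \eqref{eq:differences}, so it obeys the same bound. The remainder $g=\theta_i-(1-U^s)^s\theta_i$ equals $F(U)U^s\theta_i$ for a fixed polynomial $F$ of degree $s^2-s$. Since $\Delta_QU=\Delta_{aQ}/a$, we have
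\[
\Delta_Q^sg=a^{-s}F(U)\Delta_{aQ}^s\theta_i .
\]
By \eqref{eq:differences}, this has $\ell^1$-norm $O(m^{-s}E)$ on heights at most $m/5$. We now sum $s$ times along each residue class, each summation multiplying the norm by $O(m)$. This gives a quasi-polynomial $\rho_i$ such that $g-\rho_i$, and hence $\theta_i-\rho_i$, has $\ell^1$-norm $O(E)$ on heights at most $m/5$.

Next we correct $\rho=(\rho_1,\dots,\rho_k)$ to a relation. Write each $\rho_i(t)$, on each residue class, as a polynomial in $(t-\phi_i(z))/m$. Then on each coset of $Q\ZZ^2$ the function $\rho(u)$ is a polynomial in $(u-z)/m$. Its coefficients are obtained from those of the $\rho_i$ by a linear map that does not depend on $m$ or $z$. The sum of $|\rho(u)|$ over $z+\frac m5Z$ is $O(mE)$. By equivalence of norms on polynomials of bounded degree, the coefficients of $\rho(u)$ are $O(E/m)$. So we can change the coefficients of the $\rho_i$ by $O(E/m)$ to obtain a relation $\pi$. Then $\theta-\pi$ has $\ell^1$-norm $O(E)$ on heights at most $m/5$.

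Finally we propagate this bound outwards. Replace $\theta$ by $\theta-\pi$, which does not change $\theta(u)$. Suppose the bound is known for the lines of $\cL(P)$ up to height $t\ge m/5$. For $\ell\in\cL(P)$ with height in $(t,(1+\delta)t]$, average the inequality
\[
|\theta_\ell|\le|\theta(u)|+\sum_{\ell'\ni u,\ \ell'\ne\ell}|\theta_{\ell'}|
\]
over the $\Omega(m)$ points $u\in\ell$ given by $(*)$. These points lie in $P$, and the lines $\ell'$ have height at most $t$. When we sum over $\ell$, each $\ell'$ occurs $O(m)$ times. So the bound extends to height $(1+\delta)t$, and after $O(1)$ steps it covers $\cL(P)$.
\end{proof}

\subsection{Real filling along a vortex}

We now construct the sequence of windows. In this subsection the implicit constants do not depend on $M$.

\begin{lem}\label{lem:vortex}
There are constants $j_0$ and $0<\beta<1$ such that the following holds for large $M$ and sufficiently large $n$. There are a point $o$ and windows $P_0=nZ,P_1,\dots,P_J$ inside $nZ$, with scales $m_j\ge M$, such that:
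\begin{enumerate}[label=(\alph*)]
\item $m_j=\Theta(\beta^jn)$, $m_J=O(M)$, and all points of $P_j$ are within distance $O(m_j)$ of $o$;
\item $P_j$ and $P_{j+1}$ have the same intervals in all but one direction, and $P_j\cap P_{j+1}$ contains a disc of radius $\Omega(m_j)$;
\item if $j\ge j_0$ and $l\ge j+j_0$ then $\cL(P_j)\cap\cL(P_l)=\emptyset$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $y\in\frac12Z$ with all $\phi_i(y)\ne0$, and $0<\sigma\le1/4$ with $\sigma w_i\le|\phi_i(y)|/2$ for all $i$. Put $o=ny$. For $M\le m\le n$ consider the polygon $Z_m=z(m)+mZ$, where
\[
z(m)=0\ \text{ if } m\ge\sigma n,\qquad z(m)=o-my/\sigma\ \text{ if } m\le\sigma n .
\]
These polygons lie in $nZ$, and $z(m)$ is a Lipschitz function of $m$. When $m\le\sigma n$ we have $|\phi_i(u)-\phi_i(o)|=\Theta(m)$ for all $u\in Z_m$ and all $i$.

Take the polygons $Z_m$ with $m=n(1-\eta)^a\ge M$ for $a=0,1,\dots$, where $\eta>0$ is a small constant. Pass from each to the next by changing the $k$ intervals one at a time. Each polygon obtained on the way from $Z_m$ is a window with centre $z(m)$ and scale $(1+\delta/2)m$. Properties (a) and (b) are immediate. Property (c) follows from the estimate for $|\phi_i(u)-\phi_i(o)|$.
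\end{proof}

In particular, each line meets $O(1)$ of the windows. Let $V$ be the space of line sums of finitely supported real functions on $\ZZ^2$.

\begin{lem}\label{lem:fill}
Let $0\le a\le a'\le J$. Suppose that $y\in V$ is supported on $\cL(P_a)\cup\dots\cup\cL(P_{a'})$ and $\norm y_\infty\le1$. Then $y=\sum_{j=a}^{a'}Ah^j$, where $h^j$ is supported on $P_j$ and $\norm{h^j}_\infty=O(1/m_j)$.

Moreover, there is $c>0$ such that we can make every $h^j$ vanish on a given set $B$, in either of the following cases:
\begin{enumerate}[label=(\roman*)]
\item $|B\cap P_j|\le cm_j$ for all $j$;
\item $a=a'=0$ and $B$ is a union of at most $cn$ lines on which $y$ vanishes.
\end{enumerate}
\end{lem}

\begin{proof}
For any $\theta$ put $E_j=m_j^{-1}\sum_{u\in P_j}|\theta(u)|$. The vectors $\sum_jAh^j$ with $\supp h^j\subseteq P_j$ and $\norm{h^j}_\infty\le1/m_j$ form a compact convex set with support function $\sum_jE_j$. So it suffices to show that $\ip{\theta,y}=O(\sum_{j=a}^{a'}E_j)$.

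Let $\pi^j$ be the relation given by Lemma \ref{lem:stable} for $P_j$. The difference $\pi^{j+1}-\pi^j$ has $\ell^1$-norm $O(E_j+E_{j+1})$ on the lines meeting the disc in Lemma \ref{lem:vortex}(b). In each direction these lines form an interval of length $\Omega(m_j)$. By equivalence of norms on polynomials, $\pi^{j+1}-\pi^j$ is $O((E_j+E_{j+1})/m_j)$ on every line within distance $O(m_j)$ of $o$. This includes all lines of later windows. Hence for $a\le l\le a'$ we have
\[
\sum_{\ell\in\cL(P_l)}|\theta_\ell-\pi^a_\ell|=O\Big(E_l+\sum_{a\le j<l}\frac{m_l}{m_j}(E_j+E_{j+1})\Big).
\]
The scales decay geometrically, so the sum over $l$ is $O(\sum_jE_j)$. As $\ip{\theta,y}=\ip{\theta-\pi^a,y}$, the first statement follows.

For the second, suppose first that $a=a'$ and $y=Ah$ as above. Put $y'=A(h1_B)$, so that $y=A(h1_{B^c})+y'$. If $c$ is small then $\norm{y'}_\infty\le1/2$; in case (ii) we use here that $y'$ agrees with $y$, and so vanishes, on the lines forming $B$. We repeat with $y'$ in place of $y$ and sum the geometric series. For general $a$ and $a'$ we apply this to each $Ah^j$, noting that $\norm{Ah^j}_\infty=O(1)$.
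\end{proof}

\subsection{Iterative absorption}

\begin{proof}[Proof of Theorem \ref{thm:main} for $d=2$]
We choose constants $C_1\ll M\ll C$, in this order, and take the windows of Lemma \ref{lem:vortex}. Put
\[
\omega=\sum_{j=0}^J\frac{1_{P_j}}{m_j}.
\]
Then $\omega$ has degree $O(1)$ and $\norm\omega_\infty=O(1/M)$, so we may assume $C_1\omega\le1/8$.

\medskip\noindent\textbf{Preparation.}
By Lemma \ref{lem:gadget}(i) we can greedily place a bank of size $2^k+1$ at each cell of $P_J$, with all supports disjoint and at distance at least $\sqrt n$ from $o$. Let $B$ be the union of the supports, so $|B|=O(M^2)$. Any window meeting $B$ has scale $\Omega(\sqrt n)$. Thus case (i) of Lemma \ref{lem:fill} applies, and all our corrections will vanish on $B$.

Let $\tilde p$ be the initial state of the banks on $B$, and $p+C_1\omega(1-2p)$ elsewhere. Then $\norm{A(\tilde p-p)}_\infty=O(C_1+M^2)$. By Lemma \ref{lem:fill} with $a=a'=0$, we can change each entry of $\tilde p$ outside $B$ by at most $C/2n$ to obtain $p^0\equiv p$. As $p$ has slack $C/n$, we have
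\begin{equation}\label{eq:slack}
C_1\omega\le p^0\le1-C_1\omega\quad\text{outside }B .
\end{equation}

\medskip\noindent\textbf{Iteration.}
Put $D_j=(P_j\cup\dots\cup P_J)\setminus B$. We construct $p^j\in[0,1]^{\Om}$ such that $p^j\equiv p$ and $p^j$ is integral outside $D_j$. Given $p^j$ with $j<J$, we will round it on $K_j=D_j\setminus D_{j+1}\subseteq P_j$.

Call a line \emph{closing} if it meets $K_j$ but belongs to no $\cL(P_l)$ with $l>j$. By Lemma \ref{lem:vortex}(b) the closing lines are parallel, and so disjoint. On a closing line $\ell$, all fractional entries of $p^j$ lie in $K_j$. Since $b_\ell$ is an integer, so is the sum of $p^j$ over $\ell\cap K_j$.

Apply Lemma \ref{lem:round} to $p^j$ on $K_j$, with the matrix $A$ and with these sets $\ell\cap K_j$ as blocks. The resulting change in line sums is some $y\in V$ with $\norm y_\infty\le2k$, which vanishes on the closing lines. So $y$ is supported on $\cL(P_{j+1})\cup\dots\cup\cL(P_{a'})$, where $a'=J$ if $j<j_0$, and $a'=\min(J,j+j_0)$ otherwise. We obtain $p^{j+1}$ by subtracting the vectors given for $y$ by Lemma \ref{lem:fill}, which are supported in $D_{j+1}$.

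Each window $P_l$ receives a correction in at most $2j_0$ steps, and each correction has entries $O(1/m_l)$, with a constant independent of $M$. So for large $C_1$ the total correction at any cell $u$ is at most $C_1\omega(u)$. By \eqref{eq:slack}, all entries stay in $[0,1]$.

\medskip\noindent\textbf{Completion.}
Write $p^J=x+\xi$, where $\xi$ is the restriction of $p^J$ to $P_J$. Then $x$ has entries in $\{0,1\}$, so $A\xi=b-Ax\in\Lambda$. By Lemma \ref{lem:poly}(ii) there is an integer vector $\gamma\equiv\xi$, supported in $P_J$, with $\norm\gamma_\infty\le2^k+1$. The banks are still in their initial state. Switching them to add $A\gamma$ turns $x$ into a solution. Every step uses only linear programming or linear algebra, and can be carried out in polynomial time.

\medskip\noindent\textbf{Counting.}
In step $j$ we have $|K_j|=O(m_j^2)$, and there are $O(m_j)$ relevant lines. By Lemma \ref{lem:round}, the number of possible roundings is at least
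\[
\exp\Big(\sum_{u\in K_j}\ent(p^j_u)-O(m_j\log m_j)\Big).
\]
Whatever the earlier choices, on $K_j$ we have $|p^j-p|\le\tau$, where $\tau=2C_1\omega+C/2n\le1/2$. So $\ent(p^j_u)\ge\ent(p_u)-\ent(\tau_u)$. The cells of $K_j$ never change again, so different sequences of choices give different solutions. The sets $K_j$ cover all but $O(M^2)$ cells, $\sum_jm_j=O(n)$, and $\tau$ has mean $O(1/n)$. By \eqref{eq:entropy}, $\log N(b)\ge H(p)-O(n\log n)$.
\end{proof}

\subsection{Lower bound}

Consider three sets $R_1,R_2,R_3\subseteq\ZZ$ of equal size. A \emph{triple} is an element $(r_1,r_2,r_3)\in R_1\times R_2\times R_3$ with sum zero. A \emph{perfect matching} is a set of triples using each element of each $R_i$ exactly once, and fractional perfect matchings are defined in the usual way. Hulett, Will and Woeginger \cite{HWW} showed that deciding whether a perfect matching exists is NP-complete, even with the numbers given in unary. We also need one explicit instance.

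\begin{lem}\label{lem:example}
Some $R_1,R_2,R_3$ have a fractional perfect matching but no perfect matching.
\end{lem}

\begin{proof}
Take generic integers $d_1,\dots,d_{13}$ subject to $d_1+d_7=d_4+d_{10}$. Form a cyclic word $z_1\cdots z_{26}$ by writing $d_1\cdots d_{13}$ twice and then, in the second copy, exchanging $d_1$ with $d_4$ and $d_7$ with $d_{10}$. Call the other nine letters \emph{free}. The alternating sum of the word is zero, so there are integers $y_i$, indexed modulo $26$, with $y_{i-1}+y_i=z_i$. Let $R_1$ and $R_2$ consist of the $y_i$ with $i$ even and odd respectively, and let $R_3=\{-d_1,\dots,-d_{13}\}$.

For $i\ne j$, the number $y_j-(-1)^{j-i}y_i$ is, up to sign, the alternating sum of the letters on the shorter arc between $i$ and $j$. This arc contains no free letter twice. It contains a free letter if it has length $2$, and at least two if it is longer. By genericity $|R_1|=|R_2|=13$, and the only triples are the $26$ formed by $y_{i-1}$, $y_i$ and $-z_i$. Giving each of them weight $1/2$ is a fractional perfect matching. A perfect matching would use either all odd or all even $i$. But $d_1$ occurs at two odd positions and $d_4$ at two even positions.
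\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hard}]
Take an instance $R_1,R_2,R_3$ that has a fractional perfect matching, with all numbers less than $L/3$ in absolute value. Add a second copy, with the three sets shifted by $L$, $2L$ and $-3L$. No triple mixes the two copies. Let $s$ be the size of each of the three enlarged sets, which we again call $R_i$, and let $\mu$ be a fractional perfect matching for them. For every $n\ge L^{O(1)}$ we will construct, in polynomial time, some $b\in\Lambda$ that has a fractional solution with slack $\Omega(1/sn)$, such that $N(b)>0$ if and only if the original instance has a perfect matching.

This suffices. For (i) we use Lemma \ref{lem:example}. For (ii) we take $n$ to be a large power of $L$ and use \cite{HWW}, replacing any instance with no fractional perfect matching by that of Lemma \ref{lem:example}.

\medskip\noindent\textbf{Construction.}
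There are nonzero rational multiples $\psi_i$ of $\phi_i$, for $i=1,2,3$, such that $\psi_1+\psi_2+\psi_3=0$ and every point where $\psi_1$ and $\psi_2$ are integers lies in $\ZZ^2$. The \emph{rows} are the $s$ lines $\{\psi_1=t\}$ with $t\in R_1$, together with a spare row $\{\psi_1=10L\}$. The \emph{columns} are the $2s$ lines $\{\psi_i=t\}$ with $i\in\{2,3\}$ and $t\in R_i$. Rows and columns are \emph{special} lines. Each row meets each column in a cell, called a \emph{junction}. The triples correspond to the set $\cT$ of junctions lying on two columns, and none of these is on the spare row.

Let $F=\prod_{j=4}^k(1-X^{t_jv_j})$, where $t_j=(C_0L)^j$ for a large constant $C_0$. The translates of $\cT$ by the non-constant monomials of $F$ are disjoint from each other and from the special lines. Define $x^0\in\{0,1\}^{\Om}$ as follows.
\begin{itemize}
\item On the rows $x^0=0$, except for a single $1$ at a cell of the spare row that is not a junction.
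\item On the columns $x^0=1$, except at the junctions.
\item On each of the above translates of $\cT$, $x^0$ is $0$ if the monomial has sign $+$, and $1$ otherwise.
\item Elsewhere $x^0$ is a rounding of the constant $1/2$ with error $O(1)$ on each line, given by Lemma \ref{lem:round}.
\end{itemize}
Put $b=A(x^0+F\mu)$. Thus $b$ asks for a single one on each row and exactly $s$ zeros on each column.

If $\mu'$ has the same sums as $\mu$ in the first three directions then $F\mu'\equiv F\mu$. There is an integral such $\mu'$. Indeed, place $s$ points pairing $R_1$ with $R_2$ arbitrarily. The error in the third direction has zero sum and zero first moment, as $\psi_3=-\psi_1-\psi_2$. So it is an integer combination of second differences, which can be corrected by parallelograms in the first two directions. Hence $b\in\Lambda$.

\medskip\noindent\textbf{Solutions.}
If $\mu'$ is a perfect matching then $x^0+F\mu'$ is a solution. Conversely, consider any solution. Each column has $s+1$ junctions and only $s$ zeros, so the $s+1$ ones on the rows cover all $2s$ columns. Going through these ones in order, at least $s-1$ of them must cover two new columns. They form a matching of at least $s-1$ triples, which is perfect on one of the two copies.

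\medskip\noindent\textbf{Slack.}
We define $\tilde p$ as follows. Give each junction on the spare row the value $\frac1{4s}$, and each other junction $u$ the value $(1-\frac1{8s})\mu_u+\frac1{32s^2}$. The junctions on each row then have total at most $1-\frac1{16s}$. Spread the rest of its unit sum evenly over its other cells.

The junctions on each column have total $1+\frac5{32s}$. So on its other cells the values $1-\tilde p_u$ must have total $\frac5{32s}$. Take $1-\tilde p_u=\frac1{sn}$ at the at most $s$ such cells that lie on a second column, and spread the remainder evenly over the rest. Finally, put $\tilde p=1/2$ off the special lines.

Now $\tilde p$ has slack $\Omega(1/sn)$. The vector $b-A\tilde p\in V$ vanishes on the special lines, and is $O(s^2)$ on all others. By case (ii) of Lemma \ref{lem:fill}, we can correct it by changing the cells off the special lines by $O(s^2/n)\le1/4$.
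\end{proof}

\section{Asymptotic counting}\label{sec:count}

Here we prove Theorem \ref{thm:formula}, so $d=2$ and constants may also depend on $c$. We begin as in \cite{BH10}. Since $p$ maximises entropy, the vector $(\log\frac{p_u}{1-p_u})_u$ lies in $W$. So the product measure with mean $p$ gives each solution probability $e^{-H(p)}$.

Let $\TT=W/(W\cap2\pi\ZZ^{\Om})$, with its Haar probability measure. It is the subgroup of $(\RR/2\pi\ZZ)^{\Om}$ annihilating the integer kernel of $A$. As $b\in\Lambda$, the function
\[
\Phi(\theta)=e^{-i\ip{\theta,p}}\prod_u(1-p_u+p_ue^{i\theta_u})
\]
on $W$ descends to $\TT$, and Fourier inversion gives $N(b)=e^{H(p)}\int_\TT\Phi$. Furthermore,
\[
|\Phi(\theta)|\le\Psi(\theta):=\exp\Big(-\sum_uq_u(1-\cos\theta_u)\Big).
\]

\subsection{Minor arcs}

We use Ginibre's inequality \cite{Ginibre}, which states the following. Let $s$ and $s_1,s_2,\dots$ be finitely many integer vectors, and let $J_j\ge0$. Under the density on a torus proportional to $\exp(\sum_jJ_j\cos\ip{s_j,\theta})$, the mean of $\cos\ip{s,\theta}$ is non-decreasing in each $J_j$. Letting $J_j\to\infty$, we see that imposing a constraint $\ip{s_j,\theta}=0$ also cannot decrease this mean. Write $\norm t$ for the distance from $t$ to $2\pi\ZZ$.

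\begin{lem}\label{lem:minor}
Under the density on $\TT$ proportional to $\Psi$, we have $\PP(\norm{\theta_u}\ge t)=O(e^{-\Omega(nt^2)})$ for every cell $u$ and $t>0$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:gadget}(i) we can greedily choose $m=\Theta(n)$ gadgets at $u$ with disjoint supports. Let $B$ be their union. Taking $m/n$ small, every cell $w$ also has $m$ disjoint gadgets $g^1,\dots,g^m$ that avoid $B$. Let $\Psi_B$ be obtained from $\Psi$ by omitting the terms of the cells in $B$, and write $\EE_B$ for expectation under the corresponding density on $\TT$.

We claim that $\EE_B(1-\cos\theta_w)=O(1/n)$ for every $w$. By Ginibre's inequality, it suffices to prove this in a simpler model on $(\RR/2\pi\ZZ)^{\Om}$. We keep only the constraints $\theta_w=\ip{g^j,\theta}$, and we lower the coefficients of $\cos$ to $c/2$ on the supports of the $g^j$ and to $0$ elsewhere. In this model $\theta_w$ has density proportional to $F^m$, where $F$ is the $(2^k-1)$-fold convolution of $e^{(c/2)\cos t}$. This fixed function is smooth and positive, and all its Fourier coefficients are positive. So $F(0)-F(t)=\Theta(\norm t^2)$, and the claim follows.

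By the claim and Jensen's inequality,
\[
\frac{\int\Psi}{\int\Psi_B}=\EE_B\exp\Big(-\sum_{w\in B}q_w(1-\cos\theta_w)\Big)=\Omega(1).
\]
If $\norm{\theta_u}\ge t$ then each of the $m$ gadgets at $u$ has a cell $w$ with $\norm{\theta_w}\ge2^{-k}t$. So on this event $\Psi\le e^{-\Omega(nt^2)}\Psi_B$, and the lemma follows.
\end{proof}

\subsection{The major arc}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
Suppose $\theta\in\TT$ has all $\norm{\theta_u}\le2^{-k}$. Its smallest real lift pairs with each $X^uf$ supported in $\Om$ to give a multiple of $2\pi$ of size at most $1$, which must be zero. By Lemma \ref{lem:poly}(i), the lift lies in $W$. So we can regard
\[
\cM_a=\{\theta\in W:\norm\theta_\infty\le n^{-1/2}(\log n)^a\}
\]
as a subset of $\TT$, and it contains every point of $\TT$ whose coordinates are this small. Writing $\theta=Y^Tz$, the Haar measure is $(2\pi)^{-r}dz$, so
\[
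I:=\int_W\exp\Big(-\frac12\sum_uq_u\theta_u^2\Big)=\frac1{\sqrt{(2\pi)^r\det\Sigma}} .
\]
By Lemma \ref{lem:minor}, $\cM_1$ carries at least half of $\int\Psi$. On $\cM_1$ we have $\sum_u\theta_u^4=O(\log^4n)$, so $\int\Psi\le e^{O(\log^4n)}I$. By Lemma \ref{lem:minor} again, the integral of $|\Phi|$ outside $\cM_3$ is at most $e^{-\Omega(\log^6n)}I$.

Now let $\theta$ be the Gaussian vector in $W$ with density proportional to the integrand of $I$. Its covariance matrix is $G$. We have $\norm G_{\rm op}=O(1)$, and $G_{uu}=O(1/n)$ by Lemma \ref{lem:gadget}. In particular, $\theta\in\cM_3$ with probability $1-e^{-\Omega(\log^6n)}$. Put
\[
f_3=\frac16\sum_u\kappa_u\theta_u^3,\qquad f_4=\frac1{24}\sum_u\lambda_u\theta_u^4 .
\]
Taylor expansion gives
\[
\int_{\cM_3}\Phi=I\cdot\EE\Big[1_{\cM_3}\exp\big(-if_3+f_4+O(n^{-1/2}\log^{15}n)\big)\Big].
\]

We have $\EE f_4=\frac18\sum_u\lambda_uG_{uu}^2=O(1)$. On the convex set $\cM_3$, the function $f_4$ has Lipschitz constant $O(n^{-1/2}\log^9n)$. Extend it from $\cM_3$ to $W$ with the same constant, which changes its mean by $o(1/n)$. By Gaussian concentration, we can replace $f_4$ by $\EE f_4$ in the last expectation with error $O(n^{-1/3})$. We can then drop the factor $1_{\cM_3}$.

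It remains to estimate $\EE e^{-if_3}$, which we do as in \cite{Chatterjee}. Gaussian integration by parts gives $\EE[f_3e^{itf_3}]=it\,\EE[Se^{itf_3}]$ and $\EE f_3^2=\EE S$, where
\[
S=\frac1{12}\sum_{u,w}\kappa_u\kappa_wG_{uw}\,\theta_u^2(\theta_w^2+2G_{ww}).
\]
Put $S'=\sum_u(\theta_u^4+G_{uu}^2)$. As $\norm G_{\rm op}=O(1)$, we have $|S|=O(S')$ and $\norm{\nabla S}_2^2=O(\norm\theta_\infty^2S')$. So $\EE S=O(1)$, and the Gaussian Poincar\'e inequality gives $\Var S=O(n^{-1}\log n)$. Thus $\chi(t)=\EE e^{itf_3}$ satisfies $\chi'(t)=-t\,\EE S\,\chi(t)+O(n^{-1/3})$ for $|t|\le1$, and so $\chi(-1)=e^{-\EE S/2}+O(n^{-1/3})$. Since $\EE[\theta_u^2\theta_w^2]=G_{uu}G_{ww}+2G_{uw}^2$, we have $E=\EE f_4-\frac12\EE S$. This proves the formula.

Finally, we show that $\log\det\Sigma=r\log n+O(n)$. Any $r$ independent rows of $A$ span a sublattice of $W\cap\ZZ^{\Om}$, and they have length $O(\sqrt n)$. So $\det\Sigma\le\det(YY^T)\le O(n)^r$ by Hadamard's inequality. On the other hand, choose $r$ cells whose columns in $Y$ are independent. As $Y$ is an integer matrix, the corresponding principal minor of $G$ is at least $1/\det\Sigma$. It is at most $O(1/n)^r$, by Hadamard's inequality again.
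\end{proof}

\end{document}
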